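\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}

\begin{document}
\title[Products of B\"ottcher values]{An elementary proof of Nguyen's theorem on products of B\"ottcher values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen proved that a multiplicative combination of values, at algebraic points, of B\"ottcher coordinates of non-integrable polynomials of the same degree is either transcendental or a root of unity. This determines when a multiplicative polynomial canonical height is algebraic. His proof and a later one by Xie depend on the classification of invariant subvarieties of split polynomial maps. We give a short proof that needs no part of this classification. An auxiliary polynomial constructed on the closure of an orbit produces an algebraic function $y$ satisfying B\"ottcher's equation, and counting the zeros and poles of the norm of its logarithmic derivative shows that $y$ is constant.
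\end{abstract}

\maketitle

\section{Introduction}
Let $h$ be the absolute logarithmic Weil height on $\Qbar\subset\C$. A polynomial $f\in\Qbar[z]$ of degree $d\geq 2$, with iterates $f^k$, has the canonical heights
$$\hat h_f(a)=\lim_{k\to\infty}d^{-k}h(f^k(a)),\qquad \hat H_f(a)=\exp(\hat h_f(a)).$$
Silverman conjectured that the non-zero values of $\hat h_f$ are transcendental, and asked which values of $\hat H_f$ are algebraic; see \cite[Section~1]{Ngu23} for the history. Nguyen \cite{Ngu23} answered the question, and made progress on the conjecture, by means of a theorem on B\"ottcher coordinates. The purpose of this paper is to give a simpler proof of that theorem.

Let $C_d$ be the Chebyshev polynomial, so that $C_d(t+t^{-1})=t^d+t^{-d}$.

\begin{definition}
The \emph{integrable} polynomials of degree $d\geq 2$ are the linear conjugates of $z^d$, $C_d$ and $-C_d$. We write $\cD_d$ for the set of all other polynomials of degree $d$ in $\Qbar[z]$.
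\end{definition}

A \emph{B\"ottcher coordinate} of $f$ is a series $\phi_f(z)=b_1z+b_0+b_{-1}z^{-1}+\cdots$ with $b_1\neq0$ and $\phi_f(f(z))=\phi_f(z)^d$. As in \cite{Ngu23}, a \emph{functional domain of convergence} is a connected neighborhood of $\infty$ which $f$ maps into itself, on which $\phi_f$ converges, and in which all orbits tend to $\infty$.

\begin{theorem}[{Nguyen \cite[Theorem~1.4]{Ngu23}}]\label{thm:main}
Let $d\geq 2$ and $r\geq 0$. For $1\leq i\leq r$, let $f_i\in\cD_d$, let $n_i\in\Z$, and let $a_i\in\Qbar$ lie in a functional domain of convergence of a B\"ottcher coordinate $\phi_{f_i}$. If
$$\alpha=\phi_{f_1}(a_1)^{n_1}\cdots\phi_{f_r}(a_r)^{n_r}$$
is algebraic, then it is a root of unity.
\end{theorem}

The consequences for heights, also from \cite{Ngu23}, are as follows.

\begin{corollary}\label{cor:H}
For $f\in\cD_d$ and $a\in\Qbar$, the number $\hat H_f(a)$ is algebraic exactly when the $f$-orbit of $a$ is bounded at all archimedean places.
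\end{corollary}

\begin{corollary}\label{cor:h}
Let $f_1,\ldots,f_r\in\cD_d$ and $a_1,\ldots,a_r$ be defined over a number field $K$, and let $p_1,\ldots,p_r$ be distinct primes. Suppose that the $f_i$-orbit of $a_i$ is unbounded at some place of $K$ above $p_j$ if and only if $i=j$. Then $\hat h_{f_1}(a_1),\ldots,\hat h_{f_r}(a_r)$ are $\Q$-linearly independent.
\end{corollary}

We know of two published proofs of Theorem~\ref{thm:main}. Both descend from Mahler's method \cite{Mah29}, which Becker and Bergweiler \cite{BB93} had applied to a single local conjugacy. Nguyen uses an auxiliary polynomial to show that the orbit of $(a_1,\ldots,a_r,\alpha)$ under
\begin{equation}\label{eq:Phi}
\Phi(x_1,\ldots,x_r,y)=(f_1(x_1),\ldots,f_r(x_r),y^d)
\end{equation}
is not Zariski dense. The relation he obtains might only reflect a relation among the $x_i$. He therefore invokes three results of Medvedev and Scanlon \cite{MS14}: preperiodic subvarieties split into an integrable and a non-integrable factor, relations in the latter come from plane curves, and these curves come from semiconjugacies. He then compares the B\"ottcher coordinates of semiconjugate polynomials and inducts on $r$.

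Xie \cite{Xie24} combines a general algebraicity criterion for analytic subvarieties with a classification of invariant subvarieties, which he proves geometrically. His result is stronger, since it also decides when $\alpha$ is a root of unity. He reports that Bell and Nguyen obtained this independently by refining Nguyen's proof.

Our proof has two steps.
\begin{itemize}
\item[(1)] We construct the auxiliary polynomial on a periodic component $V$ of the orbit closure instead of on the whole affine space. The only extra input is that a certain sequence of dimensions grows at most polynomially. The gain is that the relation must involve $y$: on $V$, the function $y$ is algebraic over $x_1,\ldots,x_r$. Relations among the $x_i$ then never have to be examined.
\item[(2)] If $y$ were not constant on $V$, some logarithmic derivative $y^{-1}\partial y/\partial x_i$ would be non-zero. Its norm is a rational function whose zeros and poles control the ramification of $f_i$, and a short count shows that $f_i$ is integrable.
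\end{itemize}
Thus the three results of Medvedev and Scanlon, the comparison of B\"ottcher coordinates and the induction all disappear. Beyond basic algebra, we use only the elementary facts on heights and B\"ottcher coordinates listed in Sections~\ref{sec:heights} and~\ref{sec:bottcher}.

Both steps have antecedents. Passing to the closure of the tails of the orbit is a feature of Xie's criterion, and step (1) is a bare-hands instance of that criterion. Counting dimensions modulo unknown relations is a familiar device in transcendence theory; see for example \cite{AF23}. The conclusion of step (2) can also be deduced from the splitting theorems in \cite{MS14,Xie24}. Our proof of it follows the principle that only exceptional maps preserve a differential structure \cite{BB95,BZ05,Cas06}. The count at its end, Lemma~\ref{lem:weight}, is essentially the polynomial case of the classification of maps with parabolic orbifold; see \cite{DH93} and \cite[Theorem~4.1]{Mil06}. Our contribution is the reduction of the theorem to these two steps, with a short direct proof of each.

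\section{Notation and preliminary results}
Throughout, $K\subset\C$ is a number field.

\subsection{Heights}\label{sec:heights}
The following are immediate from the product formula and the triangle inequality; see \cite[Chapter~1]{BG06}.
\begin{itemize}
\item[(H1)] $h(bb')\leq h(b)+h(b')$ and $h(b^n)=|n|h(b)$ for $b,b'\in K^*$ and $n\in\Z$.
\item[(H2)] If $P$ is a polynomial over $K$ of degree at most $L$ in each variable, then $h(P(b_1,\ldots,b_s))\leq L\sum_i h(b_i)+O_P(1)$ for $b_1,\ldots,b_s\in K$.
\item[(H3)] $\log|b|\geq-[K:\Q]h(b)$ for $b\in K^*$.
\end{itemize}
By (H2), we have $h(f^k(a))=O(d^k)$ when $a\in K$ and $f\in K[z]$ has degree $d\geq 2$.

\subsection{B\"ottcher coordinates}\label{sec:bottcher}
Let $f\in\Qbar[z]$ have degree $d\geq2$. Comparing coefficients in $\phi_f(f(z))=\phi_f(z)^d$ shows that $b_1^{d-1}$ is the leading coefficient of $f$, and recursively that all the $b_j$ lie in the number field generated by $b_1$ and the coefficients of $f$; see \cite[Section~2.4]{FG22}. For $a$ in a functional domain of convergence we have
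\begin{equation}\label{eq:functional}
\phi_f(f^k(a))=\phi_f(a)^{d^k}\qquad(k\geq0).
\end{equation}
Since $f^k(a)\to\infty$ and $\phi_f(z)\sim b_1z$ at $\infty$, this gives
\begin{equation}\label{eq:growth}
|\phi_f(a)|>1\quad\text{and}\quad \log|f^k(a)|=d^k\log|\phi_f(a)|+O(1)\quad(k\to\infty).
\end{equation}

\subsection{A criterion for integrability}
Call $\nu:\Qbar\to\Q$ a \emph{weight} if $\nu(p)=1$ for all but finitely many $p$. For a non-constant $f\in\Qbar[z]$, let $e_f(p)$ be the local degree of $f$ at $p$, and define the weight $f^*\nu$ by
$$(f^*\nu)(p)=e_f(p)\,\nu(f(p)).$$
Local degrees multiply under composition, so $(f^k)^*=(f^*)^k$.

\begin{lemma}\label{lem:weight}
Let $f\in\Qbar[z]$ have degree $d\geq2$. If $(f^m)^*\nu=\nu$ for some weight $\nu$ and some $m\geq1$, then $f$ is integrable.
\end{lemma}

\begin{proof}
Replacing $\nu$ by $\frac1m\sum_{j=0}^{m-1}(f^j)^*\nu$, we may assume that $f^*\nu=\nu$. We will use the identity $\sum_p(e_f(p)-1)=\deg f'=d-1$ twice.

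Suppose first that the backward orbit $T=\bigcup_{k\geq0}f^{-k}(q)$ of some $q\in\Qbar$ is finite. Then $\#T\geq\#f^{-1}(T)\geq d\,\#T-(d-1)$, so $T=\{q\}$. Hence $f(z)=q+c(z-q)^d$ for some $c\neq0$, and $f$ is conjugate to $z^d$.

Otherwise every $q$ can be written as $f^k(p)$ with $\nu(p)=1$, so $\nu(q)=1/e_{f^k}(p)$ is the reciprocal of a positive integer. Put $\Sigma=\sum_p(1-\nu(p))$. Summing
$$1-\nu(p)=e_f(p)\bigl(1-\nu(f(p))\bigr)-(e_f(p)-1)$$
over $p$ gives $\Sigma=d\Sigma-(d-1)$, that is, $\Sigma=1$. The non-zero terms of $\Sigma$ lie in $[\frac12,1)$, so there are exactly two and both equal $\frac12$. After a linear conjugation they occur at $p=\pm2$, and then $z^2-4$ has order $2-2\nu(p)$ at every $p$. It follows that
\begin{equation}\label{eq:cheb}
(z^2-4)f'(z)^2=d^2\bigl(f(z)^2-4\bigr),
\end{equation}
because both sides have order $2e_f(p)-2\nu(p)$ at every $p$, and their leading coefficients agree.

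Differentiating $C_d(t+t^{-1})=t^d+t^{-d}$ shows that $C_d$ also satisfies \eqref{eq:cheb}. Differentiating \eqref{eq:cheb}, we find that $f$ and $C_d$ solve the linear equation $(z^2-4)Y''+zY'=d^2Y$. By comparing leading terms, every non-zero polynomial solution has degree $d$, so any two are proportional. Finally $f(2)=\pm2$ by \eqref{eq:cheb}, while $C_d(2)=2$. Hence $f=\pm C_d$.
\end{proof}

\subsection{Algebraic solutions of B\"ottcher's equation}
The next result is step (2).

\begin{proposition}\label{prop:constant}
Let $f_1,\ldots,f_r\in\cD_d\cap K[z]$ and $m\geq1$. Let $E$ be a field containing $K$, let $\tau$ be a $K$-endomorphism of $E$, and let $x_1,\ldots,x_r,y\in E$ satisfy
$$\tau(x_i)=f_i^m(x_i)\quad(1\leq i\leq r),\qquad \tau(y)=y^{d^m}.$$
If $y$ is algebraic over $K(x_1,\ldots,x_r)$, then $y$ is algebraic over $K$.
\end{proposition}

\begin{proof}
Renumber the $x_i$ so that $y$ is algebraic over $F=K(x_1,\ldots,x_s)$ with $s$ as small as possible, and suppose that $s\geq1$. By minimality, $x_1,\ldots,x_s$ are algebraically independent over $K$. The derivation $\partial=\partial/\partial x_1$ of $F$ extends uniquely to $F(y)$, and $\tau$ maps each of $F$ and $F(y)$ into itself. Let $M$ be the monic minimal polynomial of $y$ over $F$. If $\partial y=0$, then differentiating $M(y)=0$ shows that $\partial$ kills the coefficients of $M$. These would lie in $K(x_2,\ldots,x_s)$, contrary to minimality. Therefore
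$$w:=\partial y/y\neq0.$$

Put $g=f_1^m$. The chain rule $\partial(\tau(b))=g'(x_1)\tau(\partial b)$ holds for $b\in F$, and hence for $b=y$. Indeed, the difference $D(b)$ of its two sides is additive and satisfies $D(bb')=\tau(b)D(b')+\tau(b')D(b)$, so $0=D(M(y))=\tau(M'(y))D(y)$ with $M'(y)\neq0$. Dividing the chain rule for $y$ by $\tau(y)=y^{d^m}$, we get
$$\tau(w)=cw,\qquad\text{where } c=d^m/g'(x_1)\in F^*.$$

Let $T^n+\cdots+R$ be the minimal polynomial of $w$ over $F$, so $R\neq0$. Then $cw$ has minimal polynomial $T^n+\cdots+c^nR$, and $cw=\tau(w)$ is also a root of $T^n+\cdots+\tau(R)\in F[T]$. Hence $\tau(R)=c^nR$, which is the identity of rational functions
\begin{equation}\label{eq:R}
g'(x_1)^n\,R\bigl(g(x_1),f_2^m(x_2),\ldots,f_s^m(x_s)\bigr)=d^{mn}R(x_1,\ldots,x_s).
\end{equation}

For $p\in\Qbar$, let $o(p)\in\Z$ be the exponent of $x_1-p$ in the factorization of $R$ over $\Qbar$. It is zero for all but finitely many $p$. The map $(g,f_2^m,\ldots,f_s^m)$ sends the hyperplane $x_1=p$ onto the hyperplane $x_1=g(p)$, so the exponent of $x_1-p$ in $\tau(R)$ is $e_g(p)\,o(g(p))$. Thus \eqref{eq:R} gives
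$$n(e_g(p)-1)+e_g(p)\,o(g(p))=o(p).$$
This says that the weight $\nu=1+o/n$ satisfies $g^*\nu=\nu$. By Lemma~\ref{lem:weight}, $f_1$ is integrable, a contradiction. Hence $s=0$.
\end{proof}

\begin{example}
The two cases in Lemma~\ref{lem:weight} match the two ways in which the proposition fails for integrable polynomials. For $z^d$ and $y=x$, we get $w=1/x$ and $\nu(0)=0$. For $C_d$ and $y+y^{-1}=x$, we get $w^2=1/(x^2-4)$ and $\nu(\pm2)=\frac12$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}
We may assume that $r\geq1$. By \eqref{eq:growth}, $\alpha\neq0$. Choose $K$ containing $\alpha$, the $a_i$, and the coefficients of the $f_i$ and $\phi_{f_i}$. With $\Phi$ as in \eqref{eq:Phi}, put
$$\xi_k=\Phi^k(a_1,\ldots,a_r,\alpha)=\bigl(f_1^k(a_1),\ldots,f_r^k(a_r),\alpha^{d^k}\bigr)\in K^{r+1}.$$

\emph{The orbit closure.} The Zariski closures in $K^{r+1}$ of the tails $\{\xi_k:k\geq N\}$ decrease with $N$, so they equal a fixed set $Z$ for all large $N$. Since $\Phi(Z)$ is a dense subset of $Z$, the map $V\mapsto\overline{\Phi(V)}$ permutes the finitely many irreducible components of $Z$. Fix a component $V$ and an $m\geq1$ with $\overline{\Phi^m(V)}=V$. Then $\Phi^m$ induces a $K$-endomorphism $\tau$ of the function field $E=K(V)$, which acts on the coordinate functions $x_1,\ldots,x_r,y\in E$ as in Proposition~\ref{prop:constant}. Let $S=\{k:\xi_k\in V\}$. As $V$ is a component of $Z$,
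\begin{equation}\label{eq:dense}
\{\xi_k:k\in S,\ k\geq N\}\ \text{is dense in $V$ for every $N$.}
\end{equation}
In particular $S$ is infinite, and $x_i\neq0$ in $E$ because $f_i^k(a_i)\to\infty$. Put
$$u=(1/x_1,\ldots,1/x_r)\in E^r,\qquad t=y\,x_1^{-n_1}\cdots x_r^{-n_r}\in E.$$
We will show that $t$ is algebraic over $K(u)$.

From now on $k$ is a large element of $S$, and $u_k=(u_{k,1},\ldots,u_{k,r})$ and $t_k$ are the values of $u$ and $t$ at $\xi_k$. Write $\phi_{f_i}(z)=z\psi_i(1/z)$. Since $\psi_i(0)\neq0$, the product
$$\Psi(U)=\psi_1(U_1)^{n_1}\cdots\psi_r(U_r)^{n_r}$$
is a power series over $K$ in $U=(U_1,\ldots,U_r)$ that converges near $0$. By \eqref{eq:functional}, we have $t_k=\Psi(u_k)$. By \eqref{eq:growth} and Section~\ref{sec:heights}, there are $c_1,c_2>0$ such that
\begin{equation}\label{eq:sizes}
\max_i|u_{k,i}|\leq e^{-c_1d^k}\quad\text{and}\quad h(t_k)+\sum_ih(u_{k,i})\leq c_2d^k.
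\end{equation}
Fix an integer $C\geq2$ with $c_1C>c_2[K:\Q]$.

\emph{The auxiliary function.} For $L\geq1$, let $W_L\subset E$ be the $K$-vector space of all $P(u)$ with $P\in K[U]$ of total degree at most $L$. Its dimension $\delta(L)$ satisfies $1\leq\delta(L)\leq(L+1)^r$. We can therefore fix an $L$ such that
\begin{equation}\label{eq:dim}
\delta(CL)<(L+1)\,\delta(L),
\end{equation}
for otherwise $C^{j(j-1)/2}\leq\delta(C^j)\leq(C^j+1)^r$ would hold for all $j$.

Choose a space $\cP\subset K[U]$ of polynomials of degree at most $L$ such that $P\mapsto P(u)$ is an isomorphism from $\cP$ to $W_L$. Given $P_0,\ldots,P_L\in\cP$, form the power series
$$\cA=P_0+P_1\Psi+\cdots+P_L\Psi^L,$$
and let $Q\in K[U]$ be the sum of its terms of degree at most $CL$. The assignment $(P_0,\ldots,P_L)\mapsto Q(u)$ is a linear map $\cP^{L+1}\to W_{CL}$, and by \eqref{eq:dim} it is not injective. So we can fix $P_0,\ldots,P_L$ such that $Q(u)=0$ in $E$ while the elements $P_\ell(u)\in E$ are not all zero.

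\emph{The estimate.} Consider
$$\beta_k=\sum_{\ell=0}^LP_\ell(u_k)\,t_k^\ell\in K.$$
Since $t_k=\Psi(u_k)$ and $Q(u_k)=0$, we have $\beta_k=(\cA-Q)(u_k)$. The series $\cA-Q$ has no terms of degree at most $CL$. Hence \eqref{eq:sizes} and (H2) give
$$|\beta_k|=O\bigl(e^{-c_1CLd^k}\bigr)\quad\text{and}\quad h(\beta_k)\leq c_2Ld^k+O(1),$$
with implied constants independent of $k$. By (H3) and the choice of $C$, we must have $\beta_k=0$ for all large $k\in S$. By \eqref{eq:dense}, it follows that $\sum_\ell P_\ell(u)t^\ell=0$ in $E$.

Thus $t$, and with it $y$, is algebraic over $K(u)=K(x_1,\ldots,x_r)$. By Proposition~\ref{prop:constant}, $y$ is algebraic over $K$, so it takes only finitely many values on $V$. As $S$ is infinite, $\alpha^{d^k}=\alpha^{d^{k'}}$ for some $k\neq k'$. Since $\alpha\neq0$, it is a root of unity.\qed

\section{Proof of the corollaries and further comments}
For completeness we recall how the corollaries follow; these deductions are Nguyen's. Let $f\in\cD_d$ and $a$ be defined over $K$. The decomposition of $\hat h_f$ into local terms \cite[Chapter~5]{Sil07} reads $[K:\Q]\hat h_f(a)=A_f(a)+B_f(a)$, where
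\begin{align*}
A_f(a)&=\sum_{\sigma:K\to\C}\ \lim_{k\to\infty}d^{-k}\log^+|\sigma(f^k(a))|,\\
B_f(a)&=\sum_{p\ \mathrm{prime}}\ \sum_{v\mid p}[K_v:\Q_p]\lim_{k\to\infty}d^{-k}\log^+|f^k(a)|_v.
\end{align*}
Here $|\cdot|_v$ extends $|\cdot|_p$, only finitely many terms are non-zero, and a term vanishes if the orbit is bounded at the corresponding place.

If the orbit is unbounded at $v\mid p$, the term is a positive rational multiple of $\log p$, because $|f(z)|_v/|z|_v^d$ is constant for large $|z|_v$. In particular $\exp B_f(a)$ is algebraic. If the orbit is unbounded at $\sigma$, then for large $k$ the point $b=\sigma(f^k(a))$ lies in a functional domain of convergence of $\phi=\phi_{\sigma(f)}$, and by \eqref{eq:growth} the term is $d^{-k}\log|\phi(b)|>0$. Moreover $|\phi(b)|^2=\phi(b)\bar\phi(\bar b)$, where $\bar\phi$ is a B\"ottcher coordinate of $\overline{\sigma(f)}\in\cD_d$. So for $n_i\in\Z$, some positive integral power of $\exp\sum_in_iA_{f_i}(a_i)$ is a product as in Theorem~\ref{thm:main}. The only positive real root of unity is $1$, hence
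\begin{equation}\label{eq:arch}
\exp\Bigl(\sum_in_iA_{f_i}(a_i)\Bigr)\in\Qbar\quad\Longrightarrow\quad\sum_in_iA_{f_i}(a_i)=0.
\end{equation}

\subsection{Proof of Corollary~\ref{cor:H}}
The number $\hat H_f(a)$ is algebraic if and only if $\exp A_f(a)$ is. By \eqref{eq:arch} this is equivalent to $A_f(a)=0$, that is, to boundedness of the orbit at every archimedean place.\qed

\subsection{Proof of Corollary~\ref{cor:h}}
Suppose that $\sum_in_i\hat h_{f_i}(a_i)=0$ with $n_i\in\Z$. Then $\sum_in_iA_{f_i}(a_i)=-\sum_in_iB_{f_i}(a_i)$ has algebraic exponential, so both sums vanish by \eqref{eq:arch}. The logarithms of the primes are $\Q$-linearly independent, and the coefficient of $\log p_j$ in $\sum_in_iB_{f_i}(a_i)$ is a positive multiple of $n_j$. Hence every $n_j$ is zero.\qed

\subsection{Further comments}
The proof of Theorem~\ref{thm:main} never determines $V$; it only shows that the last coordinate is constant on it. For this reason it does not recover Xie's description \cite{Xie24} of the exponents for which $\alpha$ is a root of unity, which depends on the relations among the $x_i$. Xie also treats positive characteristic, whereas our use of derivatives in Lemma~\ref{lem:weight} and Proposition~\ref{prop:constant} relies on characteristic zero.

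\end{document}
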